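\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{IntroThm}{Theorem}
\renewcommand{\theIntroThm}{\Alph{IntroThm}}
\theoremstyle{definition}
\newtheorem{Df}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Qst}[Thm]{Question}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OS}{\mathsf{OS}}
\newcommand{\rOS}{\overline{\mathsf{OS}}}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Res}{Res}

\title[G-quadratic Orlik--Solomon algebras]{G-quadratic Orlik--Solomon Algebras Come from Supersolvable Arrangements}
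\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le, Lowen and McCullough showed that a non-supersolvable arrangement can have a Koszul Orlik--Solomon algebra, and even one that acquires a quadratic Gr\"obner basis after a change of coordinates. We classify the complex arrangements with the latter property, in every rank. They are exactly the products and parallel connections of supersolvable arrangements. They are also exactly the arrangements whose complement is isomorphic to a supersolvable complement, and exactly the aspherical arrangements whose group is an almost-direct product of free groups. In particular, they are free. For arrangements that are $3$-connected, round, or of rank at most four, it follows that supersolvability is determined by the cohomology ring of the complement.
\end{abstract}

\maketitle

\section{Introduction}

Supersolvable arrangements have nearly every good property that a complex hyperplane arrangement can have. They are free \cite{OT92}, their complements are aspherical, their groups are almost-direct products of free groups \cite{FR85,Ter86}, and their Orlik--Solomon algebras are Koszul \cite{SY97}. Two classical theorems characterize them. By Terao \cite{Ter86}, an arrangement $\A$ is supersolvable if and only if its complement $\Cc(\A)$ is a tower of \emph{linear} fibrations. By Bj\"orner--Ziegler \cite{BZ91} and Peeva \cite{Pee03}, this happens if and only if the Orlik--Solomon algebra $\OS(\A)$ has a quadratic Gr\"obner basis in the variables \emph{indexed by the hyperplanes}. Neither condition is intrinsic to the space $\Cc(\A)$ or to its cohomology ring.

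Shelton and Yuzvinsky \cite{SY97} asked whether an intrinsic condition, Koszulness, already forces supersolvability. Le, Lowen and McCullough \cite{LLM26} recently gave three constructions showing that it does not. Their second construction, the parallel connection of supersolvable arrangements, yields algebras that are \textbf{G-quadratic}: they have a quadratic Gr\"obner basis in some linear coordinates. This is the intrinsic form of the Bj\"orner--Ziegler--Peeva condition, and it implies Koszulness; see \cite{MM21} for the general theory. Whether the other two constructions give G-quadratic algebras is left open in \cite[Question 9.4]{LLM26}. Behind that question lies a more basic one.

\begin{Qst}\label{qst:main}
Which complex arrangements have G-quadratic Orlik--Solomon algebras?
\end{Qst}

\noindent
We answer it completely. Parallel connection turns out to be the only source of non-supersolvable examples.

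\begin{IntroThm}\label{thm:A}
For a central, essential complex arrangement $\A$, the following are equivalent.
\begin{enumerate}
\item $\OS(\A)$ is G-quadratic.
\item $\A$ is obtained from supersolvable arrangements by products and parallel connections.
\item $\Cc(\A)$ is isomorphic, as a variety, to the complement of a supersolvable arrangement.
\item $\OS(\A)$ is isomorphic, as a graded algebra, to the Orlik--Solomon algebra of a supersolvable arrangement.
\item $\Cc(\A)$ is aspherical and its fundamental group is an almost-direct product of free groups.
\end{enumerate}
\end{IntroThm}

\noindent
The new implication is (1)$\Rightarrow$(2). The others follow readily from \cite{Coh10,FR85,LLM26,Pee03,Ter86}. Coefficients are complex, but any field of characteristic zero gives the same class (Remark \ref{rmk:fields}). For sufficiently connected arrangements, both classical characterizations become intrinsic.

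\begin{IntroThm}\label{thm:B}
Suppose that $\A$ is neither a product nor a parallel connection of smaller arrangements (for instance, its matroid is $3$-connected or round), or that $\rk\A\le4$. Then each condition in Theorem \ref{thm:A} is equivalent to the supersolvability of $\A$. In particular, among such arrangements, being fiber-type depends only on the cohomology ring of the complement.
\end{IntroThm}

\noindent
The bound on the rank is sharp by \cite[Example 5.14]{LLM26}. Theorem \ref{thm:B} also decides which of the examples in \cite{LLM26} are G-quadratic; see Section \ref{sec:examples}.

Questions 9.1--9.3 of \cite{LLM26} ask whether an arrangement with Koszul Orlik--Solomon algebra must be aspherical, must be free, and must have a Poincar\'e polynomial with only linear factors. All three hold in the G-quadratic case.

\begin{IntroThm}\label{thm:C}
If $\OS(\A)$ is G-quadratic, then $\A$ is free, $\Cc(\A)$ is aspherical, and $\pi(\A,t)$ is a product of linear factors over $\ZZ$.
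\end{IntroThm}

\begin{Rmk}
We do not settle these three questions for arbitrary Koszul Orlik--Solomon algebras. Theorem \ref{thm:C} shows that a counterexample to any of them cannot be certified by a quadratic Gr\"obner basis in characteristic zero.
\end{Rmk}

The difficulty in Theorem \ref{thm:A} is that the coordinates and the monomial order need have nothing to do with the hyperplanes, so broken circuits are of no help. We use geometry instead. The smallest variable is shown to have an annihilator generated by linear forms. This produces a map to a curve whose general fiber again has G-quadratic cohomology. Iterating, we sweep out the complement by a family of punctured rational curves, generally not lines. The punctures of these curves then point to a modular coatom.

Several ingredients have precedents. The map to a curve comes from the logarithmic Castelnuovo--de Franchis argument, as in Arapura \cite{Ara97}. For arrangement complements, the degree two case of Lemma \ref{lm:pencil}(a) is the separability theorem of Aprodu, Farkas, Raicu and Suciu \cite{AFRS26}; we need it in all degrees and for more general varieties. Lemma \ref{lm:torus} is a version of the known fact that vanishing Euler characteristic in a torus forces invariance under a subtorus \cite{GL96}. The degeneration in Lemma \ref{lm:puncture} is the one underlying the Bergman fan \cite{AK06}. The effect of parallel connection on complements and cohomology goes back to \cite{EF99,Fal01}.

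\subsection*{Roadmap}
Section \ref{sec:background} fixes notation. Section \ref{sec:annihilators} gives a geometric meaning to linear forms with linear annihilators. Section \ref{sec:smallest} finds such a form and constructs the family of curves. Section \ref{sec:punctures} extracts a modular coatom from this family. Section \ref{sec:proofs} proves Theorems \ref{thm:A}--\ref{thm:C}, and Section \ref{sec:examples} applies them to examples. Section \ref{sec:questions} lists some open problems.

\section{Background}\label{sec:background}

\subsection{Arrangements}
We follow \cite{OT92,LLM26}. Arrangements are complex, central and essential, and $\alpha_H$ is a linear form defining $H\in\A$. A flat $Y$ of the matroid $M=M(\A)$ is regarded as a set of hyperplanes, and $\A_Y$ is the essential arrangement that it defines. A \textbf{line} is a flat of rank two. A coatom is modular if and only if it meets every line. An arrangement is supersolvable if it has a modular coatom $Y$ with $\A_Y$ supersolvable; arrangements of rank at most two always are.

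Let $U(\A)=\Cc(\A)/\CC^\times$, so that $\Cc(\A)\cong\CC^\times\times U(\A)$. Put $\OS(\A)=H^*(\Cc(\A);\CC)$ and $\rOS(\A)=H^*(U(\A);\CC)$. The Hilbert series of $\OS(\A)$ is $\pi(\A,t)$.

Suppose $\A=Z\cup Z'$ for proper flats $Z,Z'$. Then $\A$ is the \textbf{product} of $\A_Z$ and $\A_{Z'}$ if the spans of their linear forms meet in $0$. It is their \textbf{parallel connection} along $H\in Z\cap Z'$ if these spans meet in $\CC\alpha_H$. In the two cases respectively,
\begin{equation}\label{eq:product}
U(\A)\cong\CC^\times\times U(\A_Z)\times U(\A_{Z'}),\qquad U(\A)\cong U(\A_Z)\times U(\A_{Z'}).
\end{equation}
The second isomorphism is obtained by setting $\alpha_H=1$. A parallel connection of supersolvable arrangements is supersolvable if $H$ begins a full modular flag in one of them \cite[Lemma 5.9]{LLM26}. A matroid is \textbf{round} if it is not a union of two proper flats.

\subsection{Gr\"obner bases and towers}
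An \textbf{algebra} $R$ is a graded quotient of the exterior algebra on the finite-dimensional space $R_1$. Tensor products are graded-commutative. For $W\subseteq R_1$ we write $(W)$ for the ideal it generates. Monomial orders are those induced from the polynomial ring. The algebra $R$ is \textbf{G-quadratic} if, for some basis of $R_1$ and some monomial order, the initial ideal of its relations is generated by quadrics. It is \textbf{decomposable} if $R=R'\otimes R''$ with $R',R''\ne\CC$.

\begin{Df}
A \textbf{tower} in $R$ is a flag $0=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_\ell=R_1$ such that $W_j\cdot W_j\subseteq(W_{j-1})$ for all $j$ and $\HS_R(t)=\prod_j(1+d_jt)$, where $d_j=\dim W_j/W_{j-1}$.
\end{Df}

\noindent
Given a tower, choose a basis of $R_1$ adapted to the flag. Its $j$-th \textbf{block} consists of the basis vectors in $W_j\setminus W_{j-1}$. A monomial is \textbf{transversal} if it has at most one factor from each block.

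\begin{Lm}\label{lm:tower}
Suppose $R$ has a tower.
\begin{enumerate}
\item[(a)] A product of two vectors in the $j$-th block is a linear combination of transversal monomials, each having a factor in $W_{j-1}$.
\item[(b)] The transversal monomials form a basis of $R$, and $R$ is G-quadratic.
\end{enumerate}
\end{Lm}

\begin{proof}
Such a product is a combination of monomials with a factor in $W_{j-1}$. Any of these that is not transversal has both factors in one earlier block, so (a) follows by induction on $j$.

Compare monomials of equal degree by their numbers of factors from the first block, then from the second, and so on, where having more factors makes a monomial smaller. Break ties by any monomial order. By (a), every product of two vectors from one block is a leading term. So the transversal monomials span $R$. The Hilbert series shows that they are a basis, and hence that these leading terms generate the initial ideal.
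\end{proof}

\noindent
If $W\cdot W=0$ and $\HS_R=(1+t\dim W)\HS_{R/(W)}$, then any tower in $R/(W)$ lifts to a tower in $R$ beginning with $W$. We use this without further comment.

\begin{Lm}\label{lm:isotropic}
Let $W\subseteq(R'\otimes R'')_1$ satisfy $W\cdot W=0$ and $\dim W\ge2$. Then $W\subseteq R'_1$ or $W\subseteq R''_1$.
\end{Lm}

\begin{proof}
For $w=w'+w''$ and $y=y'+y''$ in $W$, we have $w'\otimes y''=y'\otimes w''$. If $w'$ and $w''$ were both nonzero, every $y$ would be a multiple of $w$. Hence $W\subseteq R'_1\cup R''_1$, and a subspace of this union lies in one of its two parts.
\end{proof}

\subsection{Log-generated varieties}
Our induction leaves the class of arrangement complements, so we work in a larger one.

\begin{Df}
A \textbf{log-generated variety} is a smooth connected closed subvariety $F$ of an algebraic torus such that the ring $R(F):=H^*(F;\CC)$ is generated by the classes of the forms $\dlog\chi$, where $\chi$ runs over the characters of the torus.
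\end{Df}

\noindent
The varieties $U(\A)$ are log-generated, and so are products of log-generated varieties. We use the following consequence of Deligne's theorem on logarithmic forms \cite[3.2.13--14]{Del71}.
\begin{quote}
$(*)$ On a smooth variety, a polynomial with complex coefficients in forms $\dlog f$, where the $f$ are units, vanishes if and only if its cohomology class does.
\end{quote}
We therefore identify $R(F)$ with an algebra of differential forms. A subspace of $R(F)_1$ is \textbf{rational} if it is spanned by forms $\dlog\chi$, or equivalently if it is defined over $\QQ$ in cohomology.

On a smooth curve, a combination of forms $\dlog f$ with no residues is zero. Hence a log-generated curve with $\dim H^1=d$ is a projective line with $d+1$ punctures.

\section{Linear forms with linear annihilators}\label{sec:annihilators}

In this section $F$ is a log-generated variety in a torus $T$, and $R=R(F)$. We fix $0\ne x\in R_1$ and put
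\[
W=\{w\in R_1\mid xw=0\}.
\]
We show that when $\ann(x)=(W)$, the quotient $R/(W)$ is the cohomology of a log-generated hypersurface in $F$. There are two cases.

\begin{Lm}\label{lm:pencil}
Suppose $\dim W\ge2$.
\begin{enumerate}
\item[(a)] The subspace $W$ is rational, $W\cdot W=0$, and multiplication induces an injection $W\otimes R/\ann(x)\to R$.
\item[(b)] Suppose also that $\ann(x)=(W)$. Then $\HS_R=(1+t\dim W)\HS_{R/(W)}$, and there is a morphism from $F$ onto a curve whose general fiber $F_c$ is log-generated, with restriction inducing $R/(W)\cong R(F_c)$.
\end{enumerate}
\end{Lm}

\begin{proof}
(a) Every element of $W$ is a rational function times $x$, so $W\cdot W=0$ and $W\cdot\ann(x)=0$. Choose $gx\in W$ with $g$ nonconstant. Both $x$ and $gx$ are closed, so $dg\wedge x=0$. The algebraic closure of $\CC(g)$ in $\CC(F)$ defines a rational map $\varphi$ from $F$ to a smooth projective curve $\overline C$, with irreducible general fiber. Let $F_c$ denote the fiber over $c$ in the domain of $\varphi$.

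Over a dense open subset of $\overline C$, this family is smooth and topologically locally trivial \cite[Corollaire 5.1]{Ver76}. So the kernel $J$ of $R\to H^*(F_c;\CC)$ is defined over $\QQ$ and is the same for all general $c$. By $(*)$, it consists of the forms that vanish on $F_c$. Since $x$ is a nonzero rational multiple of $dg$, a form vanishes on all general fibers exactly when its product with $x$ is zero. Thus $J=\ann(x)$, and $W=J_1$ is rational.

It follows that $W$ is spanned by forms $\dlog\chi$ with $\chi\in\CC(\overline C)$. Hence $W$ has a basis $g_1x,\dots,g_mx$ with linearly independent $g_k\in\CC(\overline C)$. Suppose $\sum_k g_kx\wedge\eta_k=0$ with $\eta_k\in R$. For general $c$, the form $\sum_kg_k(c)\eta_k$ vanishes on $F_c$, so it lies in $J$. The vectors $(g_k(c))_k$ span $\CC^m$, so every $\eta_k$ lies in $J$. This proves (a).

(b) The formula for the Hilbert series follows from (a). For a nonconstant $\chi$ as above, $\varphi$ is a rational lift of $\chi\colon F\to\CC^\times$ to a finite cover of $\CC^\times$. As $F$ is normal, $\varphi$ is a morphism onto an affine curve $C$. The map $\varphi^*$ is injective on $H^1$. Its image contains $W$ and dies on the fibers, so it equals $W$. Thus $C$ has Euler characteristic $e(C)=1-\dim W<0$.

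Put $\overline R=R/(W)$ and $\mathcal H^j=R^j\varphi_*\CC$. Since $C$ is an affine curve, the Leray spectral sequence gives exact sequences
\[
0\to H^1(C,\mathcal H^{j-1})\to R_j\to H^0(C,\mathcal H^j)\to0.
\]
The classes in $W$ vanish on the preimage of any disc. So the constant sheaf $\overline R_j$ maps to $\mathcal H^j$. This map is injective at general points, and hence everywhere. Let $\mathcal Q$ be its cokernel. The exact sequences and (a) give
\[
H^0(C,\mathcal H^j)=\overline R_j,\qquad \dim H^1(C,\mathcal H^j)=\dim(W)_{j+1}=\dim W\cdot\dim\overline R_j.
\]
Therefore $e(C,\mathcal H^j)=e(C)\dim\overline R_j$, that is, $e(C,\mathcal Q)=0$.

The sheaf $\mathcal Q$ has no nonzero section supported at a point. Indeed, lift such a section to $\mathcal H^j$ on a small disc. On the punctured disc the lift is a constant section of $\overline R_j$. Subtracting this constant leaves a global section of $\mathcal H^j$ supported at the point, which is zero because $H^0(C,\mathcal H^j)=\overline R_j$.

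Consequently every stalk of $\mathcal Q$ has dimension at most the generic rank $\rho$, and
\[
0=e(C,\mathcal Q)=\rho\,e(C)-\sum_{c\in C}(\rho-\dim\mathcal Q_c)\le\rho\,e(C).
\]
Hence $\rho=0$, and $H^j(F_c;\CC)=\overline R_j$ for general $c$.
\end{proof}

\begin{Lm}\label{lm:torus}
Suppose $\ann(x)=(x)$. Then there is a splitting $T=\CC^\times\times T'$ for which $F=\CC^\times\times F'$ and $x$ has nonzero component in $H^1(\CC^\times)$. The variety $F'$ is log-generated, and $R/(x)\cong R(F')$.
\end{Lm}

\begin{proof}
Let $S$ be the identity component of the stabilizer of $F$. Write $T=S\times T_0$ and $F=S\times F_0$, where $F_0$ has finite stabilizer in $T_0$. It suffices to show that $x$ has nonzero component in $H^1(S)$.

Suppose not. Then multiplication by $x$ makes $R(F_0)$ an exact complex. Exactness is an open condition, so the same holds for a general invariant form $y$ on $T_0$. In particular, every element of $R(F_0)$ of degree $\dim F_0$ is a multiple of $y$. These elements have no common zero, because invariant forms span each cotangent space of $F_0$. So $y$ has no zero on $F_0$.

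Let $\mathfrak t$ be the Lie algebra of $T_0$, and let $N\subseteq T_0\times\mathfrak t^*$ be the conormal bundle of $F_0$. It is Lagrangian, and we have just shown that the projection $q\colon N\to\mathfrak t^*$ is not dominant. So its fibers have positive dimension. Let $y$ be a general point of $q(N)$. Since $N$ is Lagrangian, the tangent space to $q^{-1}(y)$ at each of its points is the annihilator in $\mathfrak t$ of $T_y\,q(N)$. This space does not depend on the point, so the components of $q^{-1}(y)$ are cosets of a subtorus of positive dimension.

Thus a general point of $F_0$ lies in such a coset contained in $F_0$. There are only countably many subtori, so a single subtorus works for a Zariski-dense set of points. It stabilizes $F_0$, a contradiction.
\end{proof}

\section{The smallest variable}\label{sec:smallest}

We now show that a quadratic Gr\"obner basis provides a form to which Section \ref{sec:annihilators} applies.

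\begin{Lm}\label{lm:smallest}
Let $F$ be log-generated, and suppose $R=R(F)$ has a quadratic Gr\"obner basis in variables $x_1<x_2<\dots<x_n$. Put $W=\{w\in R_1\mid x_1w=0\}$. Then $\ann(x_1)=(W)$, and $R/(W)$ is G-quadratic.
\end{Lm}

\begin{proof}
We have $W\cdot W=0$, and
\begin{equation}\label{eq:separable}
W\otimes(R_1/W)\longrightarrow R_2\quad\text{is injective.}
\end{equation}
This is Lemma \ref{lm:pencil}(a) if $\dim W\ge2$, and it holds by definition if $W=\CC x_1$.

Adding multiples of smaller variables to a variable does not change the initial ideal. So we may assume that $W$ is spanned by the $x_i$ with $i$ in some set $I\ni1$. Join $i$ and $j$ by an edge if $x_ix_j$ is a standard monomial. Since the initial ideal is quadratic, the standard monomials correspond to the cliques of this graph.

We claim that $1$ is adjacent to every vertex outside $I$. Otherwise, let $a\notin I$ be the least vertex not adjacent to $1$. Then $x_1x_a$ is a combination of smaller standard monomials. If $x_ix_j<x_1x_a$, then $i,j<a$, because $x_1$ is the smallest variable. Hence
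\[
x_1x_a=\omega+\eta,
\]
where $\omega\in W\cdot\langle x_j\mid j<a\rangle$ and $\eta$ is a combination of standard monomials $x_ix_j$ with $i,j<a$ and $i,j\notin I$. By the choice of $a$, each such set $\{1,i,j\}$ is a clique. Multiplying by $x_1$ gives $x_1\eta=0$, which is a relation among distinct standard monomials. So $\eta=0$ and $x_1x_a=\omega$. Now \eqref{eq:separable} gives $x_a\in W+\langle x_j\mid j<a\rangle$, which is false. This proves the claim.

The standard monomials in the variables outside $I$ span $R/(W)$. By the claim, their products with $x_1$ are standard, hence linearly independent. Since $(W)\subseteq\ann(x_1)$, it follows that $\ann(x_1)=(W)$ and that these monomials are a basis of $R/(W)$. Finally, take the quadratic relations whose leading terms involve only variables outside $I$, and set $x_i=0$ for $i\in I$. Their leading terms are unchanged, so they form a Gr\"obner basis for $R/(W)$.
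\end{proof}

\begin{Prop}\label{prop:curves}
Let $F$ be log-generated of dimension $\ell\ge1$, and suppose $R=R(F)$ is G-quadratic. Then $R$ has a tower $W_0\subset\dots\subset W_\ell$ of rational subspaces with the following property. The log-generated curves $\gamma\subseteq F$ for which restriction induces $R_1/W_{\ell-1}\cong H^1(\gamma;\CC)$ have Zariski-dense union.
\end{Prop}

\begin{proof}
The case $\ell=1$ is clear. For $\ell\ge2$, take $x_1$ and $W$ as in Lemma \ref{lm:smallest}. If $\dim W\ge2$, let $W_1=W$ and let $F_c$ be the fibers in Lemma \ref{lm:pencil}(b). If $\dim W=1$, use Lemma \ref{lm:torus}, and let $W_1=H^1(\CC^\times)$ and $F_c=\{c\}\times F'$.

In both cases $W_1$ is rational, $W_1\cdot W_1=0$, and $\HS_R=(1+t\dim W_1)\HS_{R/(W_1)}$. Moreover, $R(F_c)\cong R/(W_1)\cong R/(W)$ is G-quadratic for general $c$. By induction, each such $F_c$ has a tower of the required kind. There are only countably many rational flags, so one tower serves infinitely many $c$. The union of these fibers is dense in $F$, so the lift of this tower to $R$ has the required property.
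\end{proof}

\begin{Prop}\label{prop:factors}
Let $F_1,F_2$ be log-generated. If $R(F_1)\otimes R(F_2)$ is G-quadratic, then both factors have towers.
\end{Prop}

\begin{proof}
We induct on $\dim F_1+\dim F_2$, the case of two points being trivial. Apply Lemma \ref{lm:smallest} to $R=R(F_1\times F_2)$, obtaining $x=x_1$ and $W$.

If $\dim W\ge2$, then Lemma \ref{lm:isotropic} lets us assume $W\subseteq R(F_1)_1$. The equality $\ann(x)=(W)$ then holds in $R(F_1)$. Lemma \ref{lm:pencil}(b) gives $R/(W)\cong R(F_1')\otimes R(F_2)$ for a log-generated hypersurface $F_1'\subset F_1$.

If $\dim W=1$, write $x=x'+x''$ according to the factors. The exact complex $(R,x)$ is the tensor product of $(R(F_1),x')$ and $(R(F_2),x'')$. So one of these is exact, say the first. Lemma \ref{lm:torus} gives $F_1=\CC^\times\times F_1'$, where $x$ has nonzero component on $\CC^\times$. Again $R/(W)\cong R(F_1')\otimes R(F_2)$.

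In both cases $R/(W)$ is G-quadratic. By induction $R(F_1')$ and $R(F_2)$ have towers, and the first of these lifts to $R(F_1)$.
\end{proof}

\section{From punctures to a modular coatom}\label{sec:punctures}

The goal of this section is the central case of Theorem \ref{thm:A}.

\begin{Thm}\label{thm:indecomposable}
If $\rOS(\A)$ is G-quadratic and not decomposable, then $\A$ is supersolvable.
\end{Thm}

\noindent
Until its proof, we assume only that $\A$ has rank $\ell+1\ge3$ and that $R=\rOS(\A)$ is G-quadratic. Fix a tower as in Proposition \ref{prop:curves} for $U=U(\A)$. Let $B$ be the subalgebra generated by $W_{\ell-1}$, and let $d=d_\ell$.

The group $\Gamma$ of units on $U$ consists of the functions $c\prod_H\alpha_H^{m_H}$ with $c\in\CC^\times$ and $\sum m_H=0$. Let
\[
\Gamma_0=\{f\in\Gamma\mid\dlog f\in B_1\}.
\]
These forms span $B_1$, by rationality. The functions in $\Gamma_0$ are constant on a dense family of curves $\gamma$. On the other hand, $B_{\ell-1}\ne0$ by Lemma \ref{lm:tower}. So $\CC(\Gamma_0)$ has transcendence degree exactly $\ell-1$. Let $L$ be its algebraic closure.

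The functions in $\Gamma_0$ define a morphism from $U$ to a torus, and a dense set of the curves $\gamma$ are components of its general fibers. Hence a component of its geometric generic fiber is a projective line over $L$ with $d+1$ punctures. Choose a coordinate $z$ on this line, with punctures $a_0=\infty$ and $a_1,\dots,a_d\in L$. Then $L(z)$ is an algebraic extension of $\CC(U)$, and every $f\in\Gamma$ has the form
\[
f=c_f\prod_{i=1}^d(z-a_i)^{n_i(f)},\qquad c_f\in L^\times.
\]
Since $R_1/B_1\cong H^1(\gamma;\CC)$, the map $(n_1,\dots,n_d)\colon\Gamma\to\ZZ^d$ has kernel $\Gamma_0$ and image of finite index. Let $n_0=-(n_1+\dots+n_d)$ be the order at $\infty$.

We view $R$ as an algebra of differential forms of $L(z)$ over $\CC$. These forms are logarithmic at each puncture $a_i$, so each has a residue $\Res_i$, which is a form of $L$ over $\CC$. The elements of $B$ are forms of $L$.

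\begin{Lm}\label{lm:base}
\leavevmode
\begin{enumerate}
\item[(a)] The flag $W_0\subset\dots\subset W_{\ell-1}$ is a tower in $B$. If $u_1,\dots,u_d\in R_1$ lift a basis of $R_1/B_1$, then $R$ is a free $B$-module on $1,u_1,\dots,u_d$.
\item[(b)] If $f\in\Gamma$ and $n_i(f)=0$, then $\dlog f(a_i)\in B_1$.
\end{enumerate}
\end{Lm}

\begin{proof}
(a) We may assume that $\Res_iu_k=\delta_{ik}$ for $1\le i,k\le d$, and we take the $u_k$ as the last block. Let $B^\circ\subseteq B$ be the span of the transversal monomials in the other blocks. By Lemma \ref{lm:tower}(b), any $b\in B$ can be written uniquely as $b_0+\sum_k u_kb_k$ with $b_0,\dots,b_d\in B^\circ$. Applying $\Res_i$ gives $b_i=0$ for $i\ge1$. So $B=B^\circ$, and both assertions follow from Lemma \ref{lm:tower}.

(b) Choose $g\in\Gamma$ with $n_i(g)\ne0$. Then $\Res_i(\dlog g\wedge\dlog f)=n_i(g)\dlog f(a_i)$. By (a) we have $R_2=B_1\cdot R_1$, so all residues of elements of $R_2$ lie in $B_1$.
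\end{proof}

The next lemma says that if the base of our family of curves is a product, then the punctures can move in only one of the two directions.

\begin{Lm}\label{lm:split}
Suppose $B=B'\otimes B''$. After possibly exchanging $B'$ and $B''$, we have $R=R'\otimes B''$ for a subalgebra $R'\ne\CC$. If $\dim B''_1=1$, no exchange is needed.
\end{Lm}

\begin{proof}
If $d=1$, take $R'=B'\oplus B'u_1$. Suppose $d\ge2$, and normalize $z$ so that $a_1=0$ and $a_2=1$. For distinct $i,j\in\{1,\dots,d\}$, put
\[
u_i=\dlog(z-a_i),\qquad\tau_{ij}=\dlog(a_i-a_j).
\]
For each $i$, some $f=c(z-a_i)^m$ with $m>0$ lies in $\Gamma$. By Lemma \ref{lm:base}(b), $\dlog f(a_j)=\dlog c+m\tau_{ij}$ lies in $B_1$. Hence $\tau_{ij}-\tau_{ik}\in B_1$ and $u_i-\tau_{ij}\in R_1$. Since $\tau_{12}=0$, all $\tau_{ij}$ lie in $B_1$ and all $u_i$ lie in $R_1$.

Write $\tau_{ij}=\tau'_{ij}+\tau''_{ij}$ according to the factors. We regard $\tau'$ and $\tau''$ as labelings of the edges of the complete graph on $\{1,\dots,d\}$. For a triangle $\{i,j,k\}$, set $\lambda=(a_j-a_i)/(a_k-a_i)$. Then
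\[
\tau_{ij}-\tau_{ik}=\dlog\lambda,\qquad\tau_{jk}-\tau_{ik}=\dlog(1-\lambda).
\]
If $\lambda\in\CC$, both forms vanish. Otherwise they are linearly independent over $\CC$ and have product zero, so by Lemma \ref{lm:isotropic} they lie in the same factor. Thus on each triangle, either both labelings are constant, or one is constant and the other takes three distinct values.

We claim that $\tau'$ or $\tau''$ is constant. If $\tau'$ is constant on every triangle, it is constant. Otherwise there is a triangle $\Delta=\{i,j,k\}$ on which $\tau'$ takes three values and $\tau''$ has a constant value $v$. Let $p\notin\Delta$. If $\tau''_{pi}\ne v$, then $\tau''$ is nonconstant on $\{p,i,j\}$ and on $\{p,i,k\}$. This forces $\tau'_{ij}=\tau'_{pi}=\tau'_{ik}$, a contradiction. So $\tau''=v$ on every edge meeting $\Delta$. Any other edge lies in a triangle with two such edges, so it also has $\tau''=v$. This proves the claim.

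The constant value is $0$, since $\tau_{12}=0$. After exchanging the factors if necessary, all $\tau_{ij}$ lie in $B'$. If $\dim B''_1=1$, then $\tau''$ is constant on every triangle, so no exchange is needed.

Finally, $u_i-\tau_{ij}$ and $u_j-\tau_{ij}$ are $\dlog s$ and $\dlog(s-1)$ for $s=(z-a_i)/(a_j-a_i)$. So their product is zero, and $u_iu_j\in B'u_i+B'u_j$. Therefore $R'=B'\oplus\bigoplus_iB'u_i$ is a subalgebra, and $R=R'\otimes B''$ by Lemma \ref{lm:base}(a).
\end{proof}

We now use the linear structure of $\A$ to compute $B$ at a puncture.

\begin{Lm}\label{lm:puncture}
For each $i\in\{0,\dots,d\}$ there are flats
\[
\A=Y_0\supsetneq Y_1\supsetneq\dots\supsetneq Y_{s+1}=\varnothing,\qquad s\ge1,
\]
and integers $c_0<\dots<c_s$ with the following properties. Put $c(H)=c_j$ for $H\in Y_j\setminus Y_{j+1}$, and let $\A_j$ be the arrangement realizing the minor $(M|_{Y_j})/Y_{j+1}$. Then $n_i(\prod\alpha_H^{m_H})=\sum m_Hc(H)$, and
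\[
B\cong{\textstyle\bigwedge}\CC^{s-1}\otimes\rOS(\A_0)\otimes\dots\otimes\rOS(\A_s).
\]
\end{Lm}

\begin{proof}
Fix $H_0\in\A$ and a local parameter $\varpi$ at $a_i$. Expand
\[
\alpha_H/\alpha_{H_0}=\varpi^{c(H)}(\beta_H+O(\varpi)),\qquad\beta_H\in L^\times.
\]
Let $c_0<\dots<c_s$ be the values of $c(H)$; we have $s\ge1$ because $n_i\ne0$. Let $Y_j=\{H\mid c(H)\ge c_j\}$, and let $E_j$ be the span of the $\alpha_H$ with $H\in Y_j$. For $\alpha\in E_j$, the function $\alpha/\alpha_{H_0}$ has order at least $c_j$. So $Y_j$ is a flat.

Taking the coefficient of $\varpi^{c_j}$ is a linear map $E_j/E_{j+1}\to L$. It sends $\alpha_H$ to $\beta_H\ne0$ for $H\in Y_j\setminus Y_{j+1}$. The images of these $\alpha_H$ in $E_j/E_{j+1}$ define $\A_j$. We thus obtain an $L$-point $\beta$ of $P=\prod_j\Cc(\A_j)$, a variety of dimension $\ell+1$.

Let $(\lambda,\mu)\in(\CC^\times)^2$ act on the $j$-th factor of $P$ by the scalar $\lambda\mu^{c_j}$. The quotient is
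\[
X\cong(\CC^\times)^{s-1}\times\prod_jU(\A_j),
\]
which has dimension $\ell-1$. Its cohomology $R(X)$ is generated by the forms $\dlog$ of the invariant monomials $\prod\alpha_H^{m_H}$, namely those with $\sum m_H=\sum m_Hc(H)=0$. Up to constants, the values of these monomials at $\beta$ are the elements $f(a_i)$ with $f\in\Gamma$ and $n_i(f)=0$.

These values include $\Gamma_0$, so they generate a field of transcendence degree $\ell-1$. Hence $\beta$ maps to the generic point of $X$, and pulling back forms along $\beta$ is injective on $R(X)$. The image contains $B$, and it is contained in $B$ by Lemma \ref{lm:base}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indecomposable}]
We induct on the rank, which we may assume is at least three. Since $R$ is not decomposable, Lemma \ref{lm:split} shows that $B$ is not decomposable and has no tensor factor $\bigwedge\CC$. So at every puncture, Lemma \ref{lm:puncture} has $s=1$, and one of $\A_0,\A_1$ has rank one. In other words, the flat $Y_1$ is a coatom or a single hyperplane.

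Suppose it is a single hyperplane $H_i$ at every puncture $a_i$. Then $n_i(\prod\alpha_H^{m_H})$ is a positive multiple of $m_{H_i}$. The sum $n_0+\dots+n_d$ vanishes whenever $\sum m_H=0$, so every hyperplane of $\A$ occurs among the $H_i$. Then $\Gamma_0=\CC^\times$, which contradicts $\ell\ge2$.

So some puncture gives a coatom $Y$, and $B\cong\rOS(\A_Y)$. By Lemma \ref{lm:base}(a),
\[
\pi(\A,t)=(1+dt)\,\pi(\A_Y,t).
\]
The linear terms give $d=|\A\setminus Y|$. The coefficient of $t^2$ in $\pi(\A,t)$ is the sum of $|G|-1$ over all lines $G$. The lines contained in $Y$ contribute the coefficient of $t^2$ in $\pi(\A_Y,t)$. The lines meeting $Y$ in exactly one element contribute $d|Y|$. These account for the entire coefficient, so no line is disjoint from $Y$. Hence $Y$ is modular.

The algebra $\rOS(\A_Y)\cong B$ is not decomposable, and it is G-quadratic by Lemmas \ref{lm:base}(a) and \ref{lm:tower}. By induction $\A_Y$ is supersolvable, and therefore so is $\A$.
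\end{proof}

\section{The classification}\label{sec:proofs}

It remains to recognize tensor decompositions in the matroid.

\begin{Lm}\label{lm:decomposable}
If $\OS(\A)$ is quadratic and $\rOS(\A)$ is decomposable, then $\A$ is a product or a parallel connection of two smaller arrangements.
\end{Lm}

\begin{proof}
Call a line \textbf{long} if it has at least three elements. We first write $\A=Z\cup Z'$ for proper subsets with $|Z\cap Z'|\le1$, so that every long line lies in $Z$ or in $Z'$. This is immediate if the hypergraph of long lines on $\A$ is disconnected. Suppose it is connected.

Write $\rOS(\A)=R'\otimes R''$ with both factors nontrivial, and let $e_H$ be the standard generators of $\OS(\A)$. For $Z\subseteq\A$, let $W_Z$ be the span of the $e_H-e_{H'}$ with $H,H'\in Z$. For a long line $G$ we have $W_G\cdot W_G=0$. By Lemma \ref{lm:isotropic}, $W_G$ lies in $R'_1$ or in $R''_1$, and we color $G$ accordingly. Both colors occur, since the spaces $W_G$ span $\rOS(\A)_1$.

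Call the union of a connected component of the long lines of one color a \textbf{cluster}. Clusters of the same color are disjoint, so the sum of the spaces $W_Z$ over all clusters $Z$ is direct. Form the multigraph whose vertices are the clusters, with an edge for each hyperplane lying in two of them. It is connected and has at least two vertices. A cycle would give a linear dependence among the spaces $W_Z$, so the multigraph is a tree. Take $Z$ to be a leaf and $Z'$ to be the union of the other clusters.

Since $\OS(\A)$ is quadratic, its relations are generated by those of the long lines. If $Z\cap Z'=\varnothing$, then $\OS(\A)$ therefore surjects onto $\OS(Z)\otimes\OS(Z')$. Comparing top degrees gives $\rk\A\ge\rk Z+\rk Z'$. If $Z\cap Z'=\{H\}$, the same argument modulo $e_H$ gives $\rk\A-1\ge(\rk Z-1)+(\rk Z'-1)$. So the spans of $Z$ and $Z'$ meet in $0$ or in $\CC\alpha_H$, respectively. In particular, $Z$ and $Z'$ are flats, and the lemma follows.
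\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(1)$\Rightarrow$(2). We induct on the rank. Since $\OS(\A)=R(\CC^\times)\otimes\rOS(\A)$, Proposition \ref{prop:factors} shows that $\rOS(\A)$ has a tower, so it is G-quadratic. If it is not decomposable, Theorem \ref{thm:indecomposable} applies. Otherwise, Lemma \ref{lm:decomposable} expresses $\A$ as a product or parallel connection of $\A_Z$ and $\A_{Z'}$. By \eqref{eq:product} and Proposition \ref{prop:factors}, both $\rOS(\A_Z)$ and $\rOS(\A_{Z'})$ have towers. Hence so do $\OS(\A_Z)$ and $\OS(\A_{Z'})$, and the induction hypothesis applies to them.

(2)$\Rightarrow$(3). By \eqref{eq:product}, $\Cc(\A)\cong(\CC^\times)^k\times\prod_iU(\A_i)$, with $k\ge1$ and each $\A_i$ supersolvable. Connect the $\A_i$ in parallel one at a time, always using a hyperplane that begins a full modular flag of the new piece. Then take the product with the Boolean arrangement of rank $k-1$. The result is supersolvable, and its complement is isomorphic to $\Cc(\A)$ by \eqref{eq:product}.

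The implication (3)$\Rightarrow$(4) is clear, and (4)$\Rightarrow$(1) is the theorem of Bj\"orner--Ziegler and Peeva.

(3)$\Rightarrow$(5). Supersolvable arrangements are fiber-type \cite{Ter86}. Fiber-type complements are aspherical, and their groups are almost-direct products of free groups \cite{FR85}.

(5)$\Rightarrow$(1). Let $G$ be an almost-direct product of free groups of ranks $d_1,\dots,d_r$. Cohen \cite[Theorem 3.1]{Coh10} shows that $H^*(G;\QQ)$ is generated in degree one by blocks of sizes $d_1,\dots,d_r$. A product of two generators from one block lies in the ideal of the earlier blocks, and the Hilbert series is $\prod(1+d_jt)$. This is a tower, so Lemma \ref{lm:tower} applies.
\end{proof}

\begin{Rmk}\label{rmk:fields}
A quadratic Gr\"obner basis over a field of characteristic zero is defined over a finitely generated subfield, which embeds in $\CC$. Conversely, condition (3) makes the Orlik--Solomon algebra G-quadratic over every field.
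\end{Rmk}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $\A$ is neither a product nor a parallel connection of smaller arrangements, then condition (2) says that $\A$ is supersolvable. Now suppose that $\A$ satisfies (2) and has rank at most four. By induction, we may assume that $\A$ is a product or parallel connection of two smaller supersolvable arrangements. Such a product is supersolvable. In a parallel connection, the two ranks sum to at most five, so one piece has rank two. Every hyperplane of that piece begins a full modular flag, so $\A$ is supersolvable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Asphericity and the factorization follow from condition (3). Supersolvable arrangements are free, and so are products of free arrangements \cite{OT92}. By condition (2), it remains to show that a parallel connection of free arrangements $\A'$ and $\A''$ along $H$ is free; compare \cite{Tsu20}.

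Choose coordinates $x_0=\alpha_H$, $x'$, $x''$ such that the defining polynomials are $Q'(x_0,x')$ and $Q''(x_0,x'')$. For each piece, the logarithmic derivations killing $x_0$ form a free complement to the Euler derivation. Take bases of these two modules, and extend each by zero on the variables of the other piece. Together with the Euler derivation, they are logarithmic derivations of $\A$. Their determinant is a nonzero constant times $x_0(Q'/x_0)(Q''/x_0)$, the defining polynomial of $\A$. So $\A$ is free by Saito's criterion.
\end{proof}

\section{Examples}\label{sec:examples}

In this section, we sort the three constructions of \cite{LLM26}. This answers their Question 9.4.

\begin{Ex}
The first construction uses complete principal truncations. It gives round, non-supersolvable arrangements over $\QQ$ with Koszul Orlik--Solomon algebras, in every rank at least three \cite[Section 4]{LLM26}. By Theorem \ref{thm:B}, none of these algebras is G-quadratic. The arrangements are fibers of fibrations between aspherical complements, so they are aspherical. By Theorem \ref{thm:A}, their groups are not almost-direct products of free groups.
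\end{Ex}

\begin{Ex}
The third construction is the modular join of two round supersolvable arrangements along a flat of rank $k\ge1$ that lies in no full modular flag of either \cite[Section 8]{LLM26}. The result is Koszul and not supersolvable. For $k=1$ it is a parallel connection, as in the second construction, so it is G-quadratic.

For $k\ge2$ it never is. Indeed, suppose it were the union of two proper flats sharing at most one element. Each round piece would lie in one of these flats. The pieces share at least two elements, so they would lie in the same flat, which is absurd. Thus Theorem \ref{thm:B} applies.
\end{Ex}

Another standard way to prove Koszulness is to exhibit a \textbf{Koszul filtration} \cite{CTV01}. This is a family of ideals generated by linear forms, containing $0$ and the maximal ideal, in which each nonzero member $I$ contains a member $J$ such that $I/J$ is nonzero and cyclic and $J:I$ is again a member. In rank three, this method also reaches only supersolvable arrangements.

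\begin{Prop}\label{prop:filtration}
Let $\A$ have rank three. If some nonzero linear form in $\rOS(\A)$ has an annihilator generated by linear forms, then $\A$ is supersolvable. In particular, this holds if $\rOS(\A)$ has a Koszul filtration.
\end{Prop}

\begin{proof}
Lemma \ref{lm:pencil}(b) or Lemma \ref{lm:torus} gives a tower of length two, since the hypersurface it produces is a curve. So $\OS(\A)$ is G-quadratic, and Theorem \ref{thm:B} applies. A minimal nonzero member of a Koszul filtration is generated by a linear form whose annihilator is generated by linear forms.
\end{proof}

\noindent
The Betsy Ross matroid has rank three, is realizable over $\CC$, and is not supersolvable. If its reduced Orlik--Solomon algebra is Koszul, as asked in \cite[Question 9.5]{LLM26}, then neither a quadratic Gr\"obner basis nor a Koszul filtration can show this in characteristic zero.

\section{Questions}\label{sec:questions}

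For complex arrangements, the implications
\[
\text{supersolvable}\ \Longrightarrow\ \text{G-quadratic}\ \Longrightarrow\ \text{Koszul}
\]
are both strict, and the gap in the first is now completely described. Freeness, asphericity and factorization hold for the first two classes. As far as we know, they remain open for the third.

Our proof uses both a complex realization and coefficients of characteristic zero, starting with \eqref{eq:separable}.

\begin{Qst}
Does the equivalence of (1) and (2) in Theorem \ref{thm:A} hold for all matroids in characteristic zero? Does it hold for complex arrangements with coefficients in a field of positive characteristic?
\end{Qst}

\noindent
A Koszul filtration supplies the first step of our induction in any rank, but we do not know that it passes to the quotient.

\begin{Qst}
If $\A$ has rank at least four and $\rOS(\A)$ has a Koszul filtration, must $\A$ satisfy the conditions of Theorem \ref{thm:A}?
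\end{Qst}

\end{document}
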